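\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\B}{\mathrm B}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\smin}{\operatorname{smin}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp estimates for degenerate Bellman equations]{Sharp derivative estimates for degenerate Bellman equations in $C^{1,1}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value function of a controlled degenerate diffusion that is stopped on leaving a domain and is non-degenerate along the normal to the boundary. W.~Zhou bounded its first and second derivatives in $C^4$ domains by negative powers of the distance to the boundary, and left the sharpness of these bounds open. We show that the optimal rate is logarithmic, determine how it depends on the direction and on the modulus of continuity of the data, and lower the smoothness of the domain to $C^{1,1}$, which is optimal. We also show that without non-degeneracy along the normal, interior regularity can fail even for constant coefficients.
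\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Dirichlet problem
\begin{equation}\label{bellman}
F[v]:=\sup_{\alpha\in A}\big[L^\alpha v-c^\alpha v+f^\alpha\big]=0\ \text{ in }D,\qquad v=g\ \text{ on }\partial D,
\end{equation}
where $L^\alpha v=(a^\alpha)^{ij}v_{x^ix^j}+(b^\alpha)^iv_{x^i}$ and the matrices $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^*$ may degenerate. Its probabilistic solution is the value function
\begin{equation}\label{value}
v(x)=\sup_{\alpha\in\mathfrak A}E\Big[g(x_\tau)e^{-\phi_\tau}+\int_0^\tau f^{\alpha_t}(x_t)e^{-\phi_t}dt\Big],\qquad \phi_t=\int_0^tc^{\alpha_s}(x_s)\,ds,
\end{equation}
in which $\tau$ is the first exit time from $D$ of the solution of
\[
dx_t=\sigma^{\alpha_t}(x_t)\,dw_t+b^{\alpha_t}(x_t)\,dt,\qquad x_0=x.
\]
We ask how much smoothness $v$ inherits from the data, and how fast its derivatives can grow near $\partial D$.

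P.-L.~Lions \cite{L} obtained regularity results for large discount rates. N.~V.~Krylov \cite{K89} bounded the second derivatives up to the boundary for $g\in C^4$, under conditions that allow characteristic boundary points. The work closest to ours is that of W.~Zhou \cite{Z1,Z2}. He assumes that $D=\{\psi>0\}$ is of class $C^4$, that the diffusion is non-degenerate along the normal, and that an interior condition holds. Theorem 2.1 of \cite{Z2} gives, for $g\in C^{0,1}$ and $g\in C^{1,1}$ respectively,
\begin{equation}\label{old}
|v_{(\xi)}|\le N\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\psi^{1/2}}\Big),\qquad
-N\Big(|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}\Big)\le v_{(\xi)(\xi)}\le\frac{N}{\mu(x,\xi)\psi},
\end{equation}
with $\mu$ as in \eqref{mu} below. Whether \eqref{old} is sharp is left open in both papers. In \cite{Z3} the same bounds are proved in $C^3$ domains without non-degeneracy along the normal, for equations with constant coefficients that are invariant under rotations of the Hessian. Semilinear systems are treated in \cite{DTW}, with larger negative powers of $\psi$.

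We prove that, under the hypotheses of \cite{Z2} and in every $C^{1,1}$ domain, one has near the boundary
\begin{gather*}
|v_{(\xi)}|\le N\Big(|\xi|+|\psi_{(\xi)}|\log\frac1\psi\Big),\\
-N\Big(|\xi|^2+|\xi||\psi_{(\xi)}|\log\frac1\psi\Big)\le v_{(\xi)(\xi)}\le\frac{N}{\mu(x,\xi)}\log\frac1\psi .
\end{gather*}
For smoother data the logarithm is replaced by a Dini integral, so we also obtain bounds up to the boundary. Examples show that the rates, their dependence on $\xi$, and the class of domains are optimal. Finally, non-degeneracy along the normal cannot be dropped from any part of the theorem, and neither can the invariance assumption of \cite{Z3}.

The results are stated in Section 2. Section 3 reduces the estimates to the case of smooth solutions, Section 4 proves them, and Section 5 contains the examples. We use Bernstein's form of the maximum principle for the generator of Krylov's quasiderivatives \cite{K89,K04}. The device of two overlapping barriers comes from \cite{Z1,Z2}, although our barriers are different. They serve only to bound tangential derivatives. The logarithmic bounds then come from a local argument, in which non-degeneracy in one transversal direction replaces uniform ellipticity. Adding squares of tangential derivatives to a barrier, as we do there, is a classical device in boundary estimates; see for instance \cite{ITW}.

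We close with the notation. We write $u_{(\xi)}=u_{x^i}\xi^i$ and $u_{(\xi)(\eta)}=u_{x^ix^j}\xi^i\eta^j$, and $u_x$, $u_{xx}$ for the gradient and the Hessian. For a matrix $\sigma$, $\sigma^j$ is its $j$-th column and $\|\sigma\|^2=\tr\sigma\sigma^*$. Also $s_\pm=\max(\pm s,0)$ and $s\wedge t=\min(s,t)$. The letter $N$ denotes constants that may change from line to line, and $s\asymp t$ means $s/N\le t\le Ns$.

\section{Main results}

Let $w_t$ be a $d_1$-dimensional Wiener process relative to a complete filtration, $A$ a separable metric space, and $\mathfrak A$ the set of measurable adapted $A$-valued processes. The functions $\sigma^\alpha(x)$, $b^\alpha(x)$, $c^\alpha(x)\ge0$ and $f^\alpha(x)$ are Borel in $(\alpha,x)$. We assume that the $C^{1,1}(\Rd)$ norms of $\sigma^\alpha,b^\alpha,c^\alpha$ and the $C^{0,1}(\bar D)$ norms of $f^\alpha$ are at most $K_0$. Only the values on $\bar D$ matter, and in examples we specify only these.

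Let $D=\{\psi>0\}$ be a bounded domain, where $\psi\in C^{1,1}(\Rd)$ and $|\psi_x|\ge1$ on $\partial D$. Put $D_\lambda=\{\psi>\lambda\}$. We assume that some $\Psi\in C^2(\Rd)$ satisfies
\[
L^\alpha\Psi\le-1\ \text{ in }D\quad\text{for all }\alpha\in A.
\]
In \cite{Z2} this is required of $\psi$ itself. As there, set
\begin{equation}\label{mu}
\mu(x,\xi)=\inf_{\zeta:(\xi,\zeta)=1}\ \sup_{\alpha\in A}(a^\alpha(x)\zeta,\zeta),\qquad
\mu(x)=\inf_{|\xi|=1}\mu(x,\xi).
\end{equation}

A \emph{modulus} is a positive nondecreasing concave function $\omega$ on $(0,\infty)$ with $\omega(t)=1$ for $t\ge1$. The choice $\omega\equiv1$ is allowed. For $k=1,2$ define
\begin{gather*}
|h|_{k,\omega}=\|h\|_{C^{k-1,1}(\Rd)}+\operatorname*{ess\,sup}_{x,y}\frac{|D^kh(x)-D^kh(y)|}{\omega(|x-y|)},\\
\ell(t)=1+\int_{t\wedge1}^1\frac{\omega(s)}s\,ds .
\end{gather*}
For $\omega\equiv1$ this norm is equivalent to that of $C^{k-1,1}$, and $\ell(t)=1+(\log t)_-$. In general $\omega(t)/t$ is nonincreasing and is at least $1$ on $(0,1]$, and $\ell(t/K)\le\ell(t)+\log K$ for $K\ge1$.

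\begin{assumption}[non-degeneracy along the normal]\label{A1}
There is $\delta_0>0$ such that $(a^\alpha n,n)\ge\delta_0$ on $\partial D$ for all $\alpha$, where $n$ is the unit normal.
\end{assumption}

\begin{assumption}[interior condition of order $k\in\{1,2\}$]\label{A2}
There are vectors $\rho^\alpha(x)$, numbers $M^\alpha(x)$, and skew-symmetric $d_1\times d_1$ matrices $Q^\alpha(x,y)$ linear in $y$, all bounded for $(\alpha,x)\in A\times D_\lambda$ and $|y|=1$ whenever $\lambda>0$, with the following property. If $|y|=1$ and $S=\sigma^\alpha_{(y)}+(\rho^\alpha,y)\sigma^\alpha+\sigma^\alpha Q^\alpha(x,y)$, then in $D$
\[
\frac k2\Big[\|S\|^2+(k-2)|S^*y|^2+2\big(y,b^\alpha_{(y)}+2(\rho^\alpha,y)b^\alpha\big)\Big]\le c^\alpha+M^\alpha(a^\alpha y,y).
\]
\end{assumption}

For $k=2$ these are the two assumptions of \cite{Z2}. The condition of order $2$ implies the condition of order $1$.

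\begin{theorem}\label{main}
Let Assumption \ref{A1} hold, and let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose that Assumption \ref{A2} holds with $k=1$ and $|g|_{1,\omega}\le K_0$. Then $v\in C(\bar D)\cap C^{0,1}_{loc}(D)$, and a.e.\ in $D$, for all $\xi\in\Rd$,
\begin{equation}\label{grad}
|v_{(\xi)}|\le N\big(|\xi|+|\psi_{(\xi)}|\,\ell(\psi)\big).
\end{equation}
\item Suppose that Assumption \ref{A2} holds with $k=2$, that $|g|_{2,\omega}+|\psi|_{2,\omega}\le K_0$, and that each $f^\alpha+K_0|x|^2$ is locally convex in $D$. Then $v$ is Lipschitz in $\bar D$, is locally semiconvex in $D$, and satisfies \eqref{bellman} a.e. Moreover, a.e.\ in $D$, for all $\xi\ne0$,
\begin{gather}
v_{(\xi)(\xi)}\ge-N\big(|\xi|^2+|\xi||\psi_{(\xi)}|\,\ell(\psi)\big),\label{lower}\\
v_{(\xi)(\xi)}\le N\ell(\psi)/\mu(x,\xi)\quad\text{if }\mu(x,\xi)>0.\label{upper}
\end{gather}
\item If in addition to the hypotheses of (2) we have $\mu(x)>0$ in $D$, then $v$ is the unique solution of \eqref{bellman} in $C(\bar D)\cap C^{1,1}_{loc}(D)$, and $\|v_{xx}\|\le N\ell(\psi)/\mu(x)$ a.e. In particular, if $\inf_D\mu>0$, then $v\in W^{2,p}(D)$ for all $p<\infty$; if also $\int_0^1\omega(s)s^{-1}ds<\infty$, then $v\in C^{1,1}(\bar D)$.
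\end{enumerate}
The constant $N$ depends only on $d,d_1,K_0,\delta_0,\psi,\Psi$ and on the bounds for $\rho,Q,M$ on one set $A\times D_\lambda$, where $\lambda>0$ is determined by the preceding quantities.
\end{theorem}

The next theorem shows that these estimates are optimal.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $k\in\{1,2\}$, a modulus $\omega$ and $\xi\in\R^2$ be given. There is a linear uniformly elliptic problem with constant coefficients in a smooth planar domain which satisfies the hypotheses of Theorem \ref{main}($k$), and for which, along an inner normal near the boundary,
\begin{align*}
|v_{(\xi)}|&\ge\tfrac12|\psi_{(\xi)}|\ell(\psi)-N|\xi|&&\text{if }k=1,\\
v_{(\xi)(\xi)}&\le-|\xi||\psi_{(\xi)}|\ell(\psi)+N|\xi|^2&&\text{if }k=2.
\end{align*}
\item The logarithm in \eqref{upper} is needed even in tangential directions. There are a problem with two controls in a smooth domain in $\R^{10}$, satisfying the hypotheses of Theorem \ref{main}(2) with $\omega\equiv1$ and $\inf_D\mu>0$, and a vector $\xi$, with the following property. For every small $h>0$, the level set $\{\psi=h\}$ contains a segment parallel to $\xi$ on which the mean of $v_{(\xi)(\xi)}$ is at least $\log(1/h)$.
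\item Local semiconvexity can fail in a domain that is of class $C^{1,\beta}$ for all $\beta<1$, when the other hypotheses of Theorem \ref{main}(2) hold.
\end{enumerate}
\end{theorem}

Our last result concerns Assumption \ref{A1}.

\begin{theorem}\label{counter}
There are a bounded domain $D\subset\R^4$ with a smooth defining function $\psi$, and three problems in $D$ with $c^\alpha=0$ and $L^\alpha\psi\le-1$ that satisfy Assumption \ref{A2} with $k=2$, such that:
\begin{enumerate}
\item in the first, $\sigma^\alpha,b^\alpha$ are constant, $f^\alpha=0$ and $g\in C^{0,1}$, but $v\notin C^{0,1}_{loc}(D)$;
\item in the second, $\sigma^\alpha,b^\alpha$ are constant and $f^\alpha,g\in C^{1,1}$, but $v$ is not locally semiconvex in $D$;
\item in the third, $\sigma^\alpha,b^\alpha$ are smooth, $f^\alpha,g\in C^{1,1}$ and $\mu(x)>0$ in $D$, but $v\notin C^{1,1}_{loc}(D)$.
\end{enumerate}
\end{theorem}

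\begin{remark}
In \cite{Z2} the constant in \eqref{old} is said to depend only on $d,d_1,K_0$. We make no such claim, and it cannot hold. Adding $\ve\Delta$ to the operators in Theorem \ref{counter}(1) gives problems that satisfy both assumptions with $K_0$ fixed. By the proof of Lemma \ref{approx}, their values converge to a function that is not locally Lipschitz.
\end{remark}

\begin{remark}
In Theorem \ref{counter}(3), $\mu$ vanishes on part of $\partial D$. We do not know whether interior $C^{1,1}$ regularity holds when Assumption \ref{A1} is replaced by $\inf_D\mu>0$.
\end{remark}

\section{Auxiliary approximation results}

Write $F^\alpha[u]=L^\alpha u-c^\alpha u+f^\alpha$. It\^o's formula for $\Psi$ gives $E\tau\le2\sup_D|\Psi|$. The first lemma uses neither Assumption \ref{A1} nor Assumption \ref{A2}.

\begin{lemma}\label{verif}
Let $u\in C^2(D)\cap C(\bar D)$. If $F[u]\le0$ in $D$ and $u\ge g$ on $\partial D$, then $v\le u$. If $A$ is finite, $F[u]\ge0$ in $D$ and $u\le g$ on $\partial D$, then $v\ge u$.
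\end{lemma}

\begin{proof}
The first assertion follows from It\^o's formula on subdomains exhausting $D$. For the second, fix $\eta>0$. Use a control that maximizes $F^\alpha[u]$ at the initial point until $F^\alpha[u](x_t)$ drops to $-\eta$, then choose a maximizing control again, and so on. Since $A$ is finite and paths are continuous, the switching times do not accumulate before $\tau$. It\^o's formula gives $u(x)\le v(x)+\eta E\tau$.
\end{proof}

Let $\smin(s,t)=\frac12(s+t-\theta(s-t))$, where $\theta$ is smooth, even, convex, and equal to $|\cdot|$ outside $(-1,1)$. This function is concave. It lies between $s\wedge t-\frac12$ and $s\wedge t$, and equals $s\wedge t$ if $|s-t|\ge1$. Its partial derivatives are nonnegative with sum $1$. Hence $L^\alpha\smin(\psi_1,\psi_2)$ is at most a convex combination of $L^\alpha\psi_1$ and $L^\alpha\psi_2$.

\begin{lemma}\label{regul}
In proving part $k$ of Theorem \ref{main} we may assume that $\psi$ and $g$ are smooth in $D$, that $\psi\asymp\operatorname{dist}(\cdot,\partial D)$ and $L^\alpha\psi\le-2$ in $D$, and that
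\begin{equation}\label{data}
\begin{gathered}
\|\psi\|_{C^2(D)}+\|g\|_{C^k(D)}\le N,\qquad |D^3\psi|\le N/\psi,\\
|D^{k+1}\psi|+|D^{k+1}g|\le N\omega(\psi)/\psi .
\end{gathered}
\end{equation}
Moreover, there are $\delta,\lambda_0\in(0,1)$ such that $|(\sigma^\alpha)^*\psi_x|^2\ge2\delta$ where $\psi\le2\lambda_0$.
\end{lemma}

\begin{proof}
Let $\varrho=\operatorname{dist}(x,\partial D)$, and let $\{\chi_j\}$ be a Whitney partition of unity in $D$ (see \cite[Chapter VI]{St}). Given $h$ with $|h|_{k,\omega}\le N$, put $h^\sharp=\sum\chi_jP_j$, where $P_j$ is the Taylor polynomial of $h$ of degree $k$, averaged over the $j$-th cube. Near that cube $|D^i(h-P_j)|\le N\varrho^{k-i}\omega(\varrho)$ for $i\le k$. Since $\sum\chi_j=1$, it follows that
\[
|D^i(h^\sharp-h)|\le N\varrho^{k-i}\omega(\varrho)\quad(i\le k),\qquad |D^{k+1}h^\sharp|\le N\omega(\varrho)/\varrho .
\]
Replace $g$ by $g^\sharp$. Apply the construction of order $2$ to $\psi$, using the modulus $1$ in part (1). If the cubes are small enough relative to their distance to $\partial D$, then $|\psi^\sharp-\psi|\le\psi/2$.

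After mollifying, scaling and adding a constant, $\Psi$ is smooth, $\Psi\ge2$ and $L^\alpha\Psi\le-2$ in $D$. By Assumption \ref{A1}, for large $K$ the function $\psi_1=C(1-e^{-K\psi^\sharp})$ satisfies $L^\alpha\psi_1\le-C/N$ in a boundary strip. Choose $C$ so large that $L^\alpha\psi_1\le-2$ in the strip and $\psi_1\ge\Psi+1$ in the rest of $D$. Then $\smin(\psi_1,\Psi)$ has all the properties required of $\psi$.

Near $\partial D$ its gradient is $\psi_x+O(\psi)$ times a factor comparable to $1$. As $\psi\ell(\psi)\le N$, the right-hand sides of \eqref{grad}--\eqref{upper} change by at most a constant factor.
\end{proof}

For small $\ve>0$ we now construct a smooth problem in $D_\ve$. By the Arzel\`a--Ascoli theorem there is a finite set $A_\ve\subset A$ whose quadruples $(\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha)$ form an $\ve$-net, in $C(\bar D)$, of the whole family. Mollify them so finely that $\sigma^\alpha,b^\alpha,c^\alpha$ change by at most $\ve$ in $C^1(\bar D_\ve)$ and $f^\alpha$ by at most $\ve$ in $C(\bar D_\ve)$. Then replace $\sigma^\alpha$ by $(\sigma^\alpha,\ve I)$. Denote the resulting expressions by $F^\alpha_\ve$, put $\kappa=\ve/(1+\log\#A_\ve)$, and consider
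\begin{equation}\label{soft}
\sum_{\alpha\in A_\ve}\exp\big(F^\alpha_\ve[u]/\kappa\big)=1\ \text{ in }D_\ve,\qquad u=g\ \text{ on }\partial D_\ve .
\end{equation}

\begin{lemma}\label{approx}
Problem \eqref{soft} has a solution $u^\ve\in C^2(\bar D_\ve)\cap C^\infty(D_\ve)$, and $\sup_{D_\ve}|u^\ve-v|\to0$ as $\ve\downarrow0$.
\end{lemma}

\begin{proof}
The equation is equivalent to $\max_p\sum p_\alpha(F_\ve^\alpha[u]-\kappa\log p_\alpha)=0$, the maximum being over probability vectors $p$. A uniformly elliptic Bellman equation with nonnegative discount, uniformly smooth coefficients and smooth boundary values in a smooth bounded domain has a solution that is $C^{2,\beta}$ up to the boundary \cite[Section 6.2]{K87}, \cite{Sa}. Schauder estimates applied to \eqref{soft} make it smooth inside.

Let $v^\ve$ be the value function with the new coefficients and the domain $D_\ve$. By \eqref{soft}, $-\ve\le\max_\alpha F^\alpha_\ve[u^\ve]\le0$. Lemma \ref{verif} gives $u^\ve-\ve\psi\le v^\ve\le u^\ve$, so it remains to compare $v^\ve$ with $v$.

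Realize the additional noise on a product space. Freezing it shows that policies adapted to the larger filtration do not increase $v$. Using a Borel map from $A$ to nearest elements of $A_\ve$, we can pair each policy of either problem with a policy of the other whose coefficients differ by at most $N\ve$. Let $x_t,x^\ve_t$ be the two processes, $\tau,\tau^\ve$ their exit times, and $\gamma=\tau\wedge\tau^\ve\wedge T$. Gronwall's inequality gives $E\sup_{t\le\gamma}|x_t-x_t^\ve|\le N_T\ve$. Thus the payoffs stopped at $\gamma$ differ by at most $N_T\ve$. On $\{\gamma<T\}$ we have $\psi\le\ve$ at one of the points $x_\gamma,x^\ve_\gamma$. Since $L^\alpha\psi\le-1$ in both problems,
\[
\beta:=E(\tau-\gamma)+E(\tau^\ve-\gamma)\le E\psi(x_\gamma)+E\psi(x^\ve_\gamma)\le N_T\ve+N/T .
\]
As $g$ is Lipschitz, stopping at $\gamma$ changes each payoff by at most $N(\beta+\beta^{1/2})$. Let $\ve\downarrow0$ and then $T\uparrow\infty$.
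\end{proof}

\section{Proof of Theorem \ref{main}}

Until we pass to the limit, we fix a small $\ve$ and write $D,\psi,u,A$ for $D_\ve,\psi-\ve,u^\ve,A_\ve$. We use the new coefficients and omit the index $\alpha$. Then \eqref{data} still holds, $|u|\le N$, $L\psi\le-1$, and
\[
s:=\sigma^*\psi_x\quad\text{satisfies}\quad|s|^2\ge\delta\ \text{ where }\psi\le\lambda_0 .
\]
On each set $\{\psi\ge\nu\}$, Assumption \ref{A2} holds up to an error $N(\nu)\ve$, with $Q$ extended by zero. No constant below depends on $\ve$.

Write $F=F^\alpha_\ve[u]$, $p_\alpha=e^{F/\kappa}$, and $\av h=\sum_\alpha p_\alpha h^\alpha$. From \eqref{soft} and its first two derivatives,
\begin{equation}\label{Fid}
\av1=1,\qquad\av{|F|}\le\ve,\qquad\av{F_{(\xi)}}=0,\qquad\av{F_{(\xi)(\xi)}}=-\kappa^{-1}\av{F_{(\xi)}^2}.
\end{equation}

At a point $(x,\xi)$ choose, for each $\alpha$, a number $r$, a vector $\pi$ and a skew-symmetric matrix $P$. Let $q$ be the maximum over $\alpha$ of $|\xi|+|r|+|\pi|+\|P\|$. Set
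\[
S=\sigma_{(\xi)}+r\sigma+\sigma P,\qquad Z^j=(\sigma^j,S^j),\qquad Z^0=(b,\ b_{(\xi)}+2rb-\sigma\pi),
\]
and for a function $\Phi(x,\xi)$ put
\[
\hat L\Phi=\tfrac12\sum_{j\ge1}\Phi_{(Z^j)(Z^j)}+\Phi_{(Z^0)},\qquad\nabla\Phi=(\Phi_{(Z^j)})_{j\ge1},\qquad\cL\Phi=\av{\hat L\Phi}.
\]
Here $\hat L$ is the generator of the diffusion together with its first quasiderivative. We use it only at single points, so no regularity of $r,\pi,P$ is needed. We have $\cL\Phi\le0$ at a local maximum, and
\[
\hat L(\Phi_1\Phi_2)=\Phi_1\hat L\Phi_2+\Phi_2\hat L\Phi_1+(\nabla\Phi_1,\nabla\Phi_2).
\]
If $\Phi$ depends only on $x$, then $\hat L\Phi=L\Phi$ and $\nabla\Phi=\sigma^*\Phi_x$. Finally, let
\begin{align*}
w_1&=u_{(\xi)},&V_1&=u^2,&X_1&=\av{|\sigma^*u_x|^2}^{1/2},\\
w_2&=-u_{(\xi)(\xi)},&V_2&=|u_x|^2,&X_2&=\av{\|\sigma^*u_{xx}\|^2}^{1/2}.
\end{align*}

\begin{remark}\label{order}
The proof for $k=1$ is completed first. When $k=2$ we may therefore assume $|u_x|\le N$. Indeed, the hypotheses for $k=2$ imply those for $k=1$ with the modulus $t\wedge1$, for which $\ell\le2$.
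\end{remark}

\begin{lemma}\label{ineqs}
We have $|\cL u|\le N$ and, if $k=2$, $|\cL u_{x^i}|\le N(1+X_2)$. Moreover,
\begin{gather}
(\cL-\av c)w_k\ge-Nq^k(1+X_k),\label{wk}\\
\cL V_k\ge\tfrac12X_k^2-N,\qquad\av{|\nabla V_k|^2}^{1/2}\le NX_k .\label{Vk}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds follow from $Lu=F+cu-f$, from \eqref{Fid}, and from
\[
L(u_{(\xi)})=(Lu)_{(\xi)}-\sum_ju_{(\sigma^j)(\sigma^j_{(\xi)})}-u_{(b_{(\xi)})}.
\]
With the product rule they give \eqref{Vk}. Next put $T=r\sigma+\sigma P$. Direct differentiation and the skew-symmetry of $P$ give
\begin{align}
\hat Lu_{(\xi)}&=(Lu)_{(\xi)}+2rLu-(\sigma^*u_x,\pi),\label{id1}\\
\hat Lu_{(\xi)(\xi)}&=(Lu)_{(\xi)(\xi)}+4r(Lu)_{(\xi)}+\mathcal R,\notag
\end{align}
where
\begin{align*}
\mathcal R={}&\sum_j\Big[u_{(T^j)(2\sigma^j_{(\xi)}+T^j)}-u_{(\sigma^j)(\sigma^j_{(\xi)(\xi)}+4r\sigma^j_{(\xi)})}\Big]\\
&-2u_{(\xi)(\sigma\pi)}-u_{(b_{(\xi)(\xi)}+4rb_{(\xi)})}.
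\end{align*}
Averaging \eqref{id1} proves \eqref{wk} for $k=1$. For $k=2$ note that $|\mathcal R|\le Nq^2(1+\|\sigma^*u_{xx}\|)$ and $-f_{(\xi)(\xi)}\le2K_0|\xi|^2$. Therefore
\[
(\cL-\av c)u_{(\xi)(\xi)}\le\av{4rF_{(\xi)}-\kappa^{-1}F_{(\xi)}^2}+Nq^2(1+X_2),
\]
and the first term on the right is at most $4\kappa q^2$.
\end{proof}

\begin{lemma}\label{barriers}
There are constants $0<\nu<\lambda\le\lambda_0$ and smooth functions $\B_1(x,\xi)$, defined for $0<\psi\le\lambda$, and $\B_2(x,\xi)$, defined for $\psi\ge\nu$, which are positively homogeneous of degree $k$ in $\xi\ne0$ and have the following properties.
\begin{enumerate}
\item $\B_i\asymp(|\xi|^2+\psi^{-3/2}\psi_{(\xi)}^2)^{k/2}$.
\item $\B_1>\B_2$ where $\psi=\lambda$, and $\B_1<\B_2$ where $\psi=\nu$.
\item At each point of the domain of $\B_i$ one can choose $r,\pi,P$, and a number $G>0$ independent of $\alpha$, so that for all $\alpha$
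\[
(\hat L-c)\B_i\le-G,\qquad q^{2k}+|\nabla\B_i|^2+\B_i^2\le N\B_iG .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Near the boundary.} Let $\zeta=\psi_{(\xi)}$. For $\nu\in(0,1)$ and $K\ge1$ put
\[
h=\nu^{1/4}+\psi^{1/4},\qquad m=\psi^{1/4}+\nu^{7/4}\psi^{-3/2},\qquad H=h|\xi|^2+Km\zeta^2 .
\]
Then $h\le2m\le4\psi^{-3/2}$. Choose
\[
r=\frac{3\zeta}{2\psi},\qquad \pi=\frac{2\psi^{-7/4}\zeta}{m}\,s,\qquad P=0 .
\]
Until $K,\lambda,\nu$ are fixed, constants do not depend on them. By \eqref{data}, and by \eqref{id1} applied to $\psi$,
\[
\nabla\zeta=rs+O(|\xi|),\qquad\hat L\zeta=-(s,\pi)+O(|\xi|/\psi).
\]
For $j=1/4$ and $j=-3/2$ it follows that
\[
\hat L(\psi^j\zeta^2)=\gamma_j|s|^2\psi^{j-2}\zeta^2-2\psi^j\zeta(s,\pi)+\psi^jO\big(|\xi||\zeta|/\psi+|\xi|^2\big),
\]
where $\gamma_j=\frac12j(j-1)+3j+\frac94$. We have $\gamma_{1/4}<3$, $\gamma_{-3/2}=-\frac38$, and $2m\zeta(s,\pi)=4|s|^2\psi^{-7/4}\zeta^2$. By Young's inequality,
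\[
\hat L(m\zeta^2)\le-\tfrac\delta4\,m\zeta^2\psi^{-2}+N\psi^{-3/2}|\xi|^2 .
\]
Next, $Lh\le-\frac{3\delta}{32}\psi^{-7/4}$ and $h|\pi|\le N\psi^{-7/4}|\zeta|$. Also
\[
\hat L|\xi|^2\le N(|\xi|^2+r^2+|\xi||\pi|),\qquad|(\nabla h,\nabla|\xi|^2)|\le N\psi^{-3/4}|\xi|(|\xi|+|r|).
\]
Since $\psi^{-7/4}\le m\psi^{-2}$, we obtain
\[
\hat L(h|\xi|^2)\le-\tfrac\delta{16}\psi^{-7/4}|\xi|^2+N\psi^{-3/4}|\xi|^2+Nm\zeta^2\psi^{-2}.
\]
Fix $K$ large and then $\lambda$ small. For $\psi\le\lambda$ and every $\nu$,
\[
\hat LH\le-G_0,\qquad G_0:=\tfrac\delta{32}\psi^{-7/4}|\xi|^2+m\zeta^2\psi^{-2}.
\]

Define
\[
\B_1=H^{k/2},\qquad\B_2=\tfrac13\lambda^{k/8}(2-e^{-K'\psi})|\xi|^k,
\]
where $K'>0$ will be chosen last. We have $H\ge\lambda^{1/4}|\xi|^2$ where $\psi=\lambda$, and $H\le NK\nu^{1/4}|\xi|^2$ where $\psi=\nu$. So we can fix $\nu<\lambda$ such that (2) holds for every $K'$. Now (1) is clear, and
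\begin{gather*}
G_0\asymp\psi^{-7/4}|\xi|^2+\psi^{-7/2}\zeta^2,\qquad q\le N(|\xi|+|\zeta|/\psi),\\
|\nabla H|\le N\big(\psi^{-3/4}|\xi|^2+\psi^{-3/2}|\xi||\zeta|+\psi^{-5/2}\zeta^2\big).
\end{gather*}
Comparing powers of $\psi$ gives
\[
q^2+H\le NG_0,\qquad q^4+|\nabla H|^2\le NHG_0 .
\]
This is (3) for $\B_1$, with $G=G_0$ if $k=2$ and, by the concavity of the square root, with $G=G_0/(2\sqrt H)$ if $k=1$.

\emph{In the interior.} Choose $r=(\rho,\xi)$, $P=Q(x,\xi)$ and $\pi=M\sigma^*\xi/(2k)$. Then $q\le N|\xi|$, and Assumption \ref{A2} says that $(\hat L-c)|\xi|^k\le N\ve|\xi|^k$. With $\beta=K'e^{-K'\psi}$ we get
\[
(\hat L-c)\big[(2-e^{-K'\psi})|\xi|^k\big]\le\Big[N\ve+\beta\big(-1-\tfrac12K'|s|^2+N|s|\big)\Big]|\xi|^k .
\]
For large $K'$, and then all small $\ve$, this is at most $-\beta|\xi|^k/4$. Hence (3) holds with $G=|\xi|^k/N$.
\end{proof}

\begin{lemma}\label{tangent}
In $D$ we have $w_k\le N(|\xi|^2+\psi^{-3/2}\psi_{(\xi)}^2)^{k/2}$. In particular, $w_k\le N|\xi|^k$ whenever $\psi_{(\xi)}=0$.
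\end{lemma}

\begin{proof}
At each point let $\B$ be the least of those $\B_i$ that are defined there. By Lemma \ref{barriers}(2), $\B$ is continuous. Let $\Lambda$ be the supremum of $w_k/\B+V_k$ over $x\in D$ and $|\xi|=1$. It is finite because $u\in C^2(\bar D)$. We must bound $\Lambda$, and may assume that $\Lambda>\sup V_k$. Take a maximizing sequence that converges to some $(x,\xi)$.

Suppose that $x\in\partial D$. Then $\psi_{(\xi)}(x)=0$, since otherwise $\B\to\infty$ along the sequence. Differentiating the boundary condition gives
\[
u_{(\xi)}=g_{(\xi)},\qquad u_{(\xi)(\xi)}=g_{(\xi)(\xi)}+|\psi_x|^{-2}(u_x-g_x,\psi_x)\psi_{(\xi)(\xi)}.
\]
Thus $|w_k(x,\xi)|\le N$, and $\Lambda\le N$.

Suppose that $x\in D$. Then $\B=\B_i$ at $(x,\xi)$ for some $i$, and by Lemma \ref{barriers}(2) this point is interior to the domain of $\B_i$. The function $w_k-(\Lambda-V_k)\B_i$ has a local maximum there, equal to zero. Apply $\cL-\av c$ to it. Lemmas \ref{ineqs} and \ref{barriers}(3) and Young's inequality give
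\begin{align*}
0&\ge(\Lambda-V_k)G+\B_i\big(\tfrac12X_k^2-N\big)-Nq^k(1+X_k)-NX_k\max_\alpha|\nabla\B_i|\\
&\ge(\Lambda-V_k-N)G .
\end{align*}
Again $\Lambda\le N$.
\end{proof}

Lemma \ref{tangent} gives all the required bounds for $u$ where $\psi\ge\lambda_0/2$. From now on we work in the strip $\{0<\psi<\lambda_0\}$. There we define
\[
e=\av{\sigma s}/\av{|s|^2},\qquad\xi'=\xi-\psi_{(\xi)}e .
\]
Then $\psi_{(e)}=1$ and $|e|\le N$, and $\xi'$ is tangent, meaning that $\psi_{(\xi')}=0$. By Cauchy's inequality, $|u_{(e)}|\le NX_1$ and $|u_{xx}e|\le NX_2$. Applying Lemma \ref{tangent} to $\xi'$, we obtain
\begin{equation}\label{key}
W:=w_k/|\xi|^k\le N(1+X_k).
\end{equation}

\begin{lemma}\label{growth}
Let $Y$ be smooth in the strip and continuous in its closure. Suppose that $Y\le N$, that $Y\le0$ on $\partial D$, and that $\cL Y\ge-N\omega(\psi)/\psi$. Then $Y\le N\psi\ell(\psi)$.
\end{lemma}

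\begin{proof}
Let $\varphi(t)=\int_0^t\ell(t')\,dt'$. Then $t\le\varphi(t)\le2t\ell(t)$ and $\cL\varphi(\psi)\le-\frac\delta2\omega(\psi)/\psi$. For large $C$, the function $Y-C\varphi(\psi)$ is nonpositive on the boundary of the strip, and $\cL$ applied to it is positive.
\end{proof}

\begin{lemma}\label{local}
Let $\psi(x_0)\le\lambda_0/2$, $\varrho=\psi(x_0)/(2\sup|\psi_x|)$ and $\ell_0=\ell(\psi(x_0))$. Suppose that a smooth function $Y(x)$ satisfies
\[
0\le Y\le N\varrho^2\ell_0^2,\qquad\cL Y\ge X_k^2/N-N\ell_0^2
\]
in the closed ball of radius $\varrho$ about $x_0$. Then $W(x_0,\xi)\le N\ell_0$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a cutoff function in the ball, with $\chi(x_0)=1$ and $|D^i\chi|\le N\varrho^{-i}$ for $i\le2$. Consider a maximum point of
\[
\chi^2W_+^2+K\varrho^{-2}Y,
\]
normalized by $|\xi|=1$. If $\chi W_+=0$ there, the maximum is at most $NK\ell_0^2$. Otherwise take $r=0$, $\pi=0$, $P=0$. By \eqref{wk} and the product rule for $w_k=W|\xi|^k$,
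\[
\cL W\ge-N\big(1+X_k+W+\av{|\nabla W|^2}^{1/2}\big).
\]
We have $\cL W^2=2W\cL W+\av{|\nabla W|^2}$, and the last term absorbs all terms that are linear in $\nabla W$. Using \eqref{key}, we get
\[
\cL(\chi^2W^2)\ge-N\varrho^{-2}(1+X_k^2+W^2)\ge-N\varrho^{-2}(1+X_k^2).
\]
Hence $0\ge-N(1+X_k^2)+K(X_k^2/N-N\ell_0^2)$. For large $K$ this gives $X_k\le N\ell_0$. By \eqref{key}, the maximum is again at most $N\ell_0^2$.
\end{proof}

\begin{proof}[Proof of \eqref{grad}]
By \eqref{data} and Lemma \ref{ineqs}, $|\cL(u-g)|\le N\omega(\psi)/\psi$. Lemma \ref{growth} gives
\begin{equation}\label{bdry}
|u-g|\le N\psi\ell(\psi).
\end{equation}
Thus $Y=(u-g(x_0))^2$ satisfies the hypotheses of Lemma \ref{local}, and $|u_x|\le N\ell(\psi)$. Using Lemma \ref{tangent} once more,
\[
|u_{(\xi)}|\le|u_{(\xi')}|+|\psi_{(\xi)}||u_{(e)}|\le N\big(|\xi|+|\psi_{(\xi)}|\ell(\psi)\big).
\]
By Lemma \ref{approx}, this bound and \eqref{bdry} pass to $v$ as $\ve\downarrow0$. This proves part (1).
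\end{proof}

\begin{proof}[Proof of \eqref{lower}]
We construct the function $Y$ from the tangential derivatives
\[
z^{ij}=\psi_{x^i}(u-g)_{x^j}-\psi_{x^j}(u-g)_{x^i}.
\]
They are bounded and vanish on $\partial D$. By \eqref{data} and Lemma \ref{ineqs},
\begin{equation}\label{Lz}
|\cL z^{ij}|\le N\big(X_2+\omega(\psi)/\psi\big).
\end{equation}
Put $J=1+\big(\sum_{i,j}\av{|\nabla z^{ij}|^2}\big)^{1/2}$. We claim that
\begin{equation}\label{claim}
X_2\le NJ .
\end{equation}

Let $e_1,\dots,e_d$ be the standard basis and $\tau^{ij}=\psi_{x^i}e_j-\psi_{x^j}e_i$. Then $\nabla z^{ij}=\sigma^*u_{xx}\tau^{ij}+O(1)$. Every tangent vector $\tau$ equals $|\psi_x|^{-2}\sum\psi_{x^i}\tau^j\tau^{ij}$. So if $\Pi$ is the matrix of the map $\xi\mapsto\xi'$, then
\[
\av{\|\sigma^*u_{xx}\Pi\|^2}^{1/2}\le NJ,\qquad\text{and hence}\qquad|u_{(e)(\xi')}|\le NJ|\xi| .
\]
Since $\sigma^j=\Pi\sigma^j+s^je$, it follows that
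\[
2\av{\tr(au_{xx})}=\sum_j\av{u_{(\sigma^j)(\sigma^j)}}=\av{|s|^2}\,u_{(e)(e)}+O(J).
\]
The left-hand side is bounded, because $\cL u$ and $u_x$ are. Thus $|u_{(e)(e)}|\le NJ$, and so $|u_{xx}e|\le NJ$. Together with the bound for $\sigma^*u_{xx}\Pi$, this proves \eqref{claim}.

Let $Y=\sum(z^{ij})^2$. By \eqref{Lz} and \eqref{claim},
\begin{equation}\label{LY}
\cL Y\ge X_2^2/N-N-N\sqrt Y\,\omega(\psi)/\psi .
\end{equation}
Consequently $\cL(Y\pm z^{ij})\ge-N\omega(\psi)/\psi$, and Lemma \ref{growth} gives $\sqrt Y\le N\psi\ell(\psi)$. Inserting this into \eqref{LY}, we see that Lemma \ref{local} applies. Writing $\ell=\ell(\psi)$, we conclude that for a suitable $N$
\[
H:=u_{xx}+N\ell I\ge0 .
\]

It remains to recover the dependence on $\xi$. By the definition of $e$ and Cauchy's inequality, $(He,e)\le N\av{\tr(aH)}\le N\ell$. Since $H\ge0$,
\[
|u_{(\xi')(e)}|\le(H\xi',\xi')^{1/2}(He,e)^{1/2}+N\ell|\xi|\le N\big(\ell\,(u_{(\xi')(\xi')})_+\big)^{1/2}+N\ell|\xi| .
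\]
With $\zeta=\psi_{(\xi)}$, Young's inequality now gives
\begin{align*}
u_{(\xi)(\xi)}&=u_{(\xi')(\xi')}+2\zeta u_{(\xi')(e)}+\zeta^2u_{(e)(e)}\\
&\ge-(u_{(\xi')(\xi')})_--N\ell\,(|\xi||\zeta|+\zeta^2).
\end{align*}
As $|\zeta|\le N|\xi|$, Lemma \ref{tangent} yields \eqref{lower} for $u$. Let $\ve\downarrow0$. Then \eqref{lower} holds for $v$ in the sense of distributions. So $v$ is locally semiconvex, and \eqref{lower} holds a.e.\ for its Alexandrov Hessian. By Remark \ref{order}, $v$ is Lipschitz in $\bar D$.
\end{proof}

We now return to the original coefficients and domain.

\begin{proof}[Proof of \eqref{upper}]
We have $|\max_\alpha F^\alpha_\ve[u^\ve]|\le\ve$, and the operators $\max_\alpha F^\alpha_\ve$ converge locally uniformly to $F$. Hence $v$ is a viscosity solution of \eqref{bellman}. It therefore satisfies the equation wherever it has a second order expansion, which is almost everywhere; see \cite[Section 6 and Theorem A.2]{CIL}.

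The remaining step is the algebraic argument of \cite{Z2}. At such a point let $H=v_{xx}+N\ell(\psi)I$, with $N$ so large that $H>0$. The equation gives $\tr(a^\alpha H)\le N\ell(\psi)$ for all $\alpha$. The vector $\zeta=H\xi/(H\xi,\xi)$ satisfies $(\xi,\zeta)=1$ and $H\ge(H\xi,\xi)\,\zeta\zeta^*$. Therefore
\[
(H\xi,\xi)\,\mu(x,\xi)\le\sup_\alpha\tr(a^\alpha H)\le N\ell(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (3)]
The function $\mu(x)=\inf_{|\zeta|=1}\sup_\alpha(a^\alpha\zeta,\zeta)$ is continuous, and its analogue for the approximating problem differs from it by at most $N\ve$. The preceding argument, applied to $u^\ve$, gives $\|u^\ve_{xx}\|\le N\ell(\psi)/\mu$ on each compact subset of $D$ once $\ve$ is small. This proves the regularity assertions.

Uniqueness follows from the comparison principle below.
\begin{equation}\label{comp}
\begin{gathered}
\text{If }v_1,v_2\in C(\bar D)\cap C^{1,1}_{loc}(D),\ \ F[v_1]\ge0\ge F[v_2]\text{ a.e.,}\\
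\text{and }v_1\le v_2\text{ on }\partial D,\text{ then }v_1\le v_2\text{ in }D.
\end{gathered}
\end{equation}
To prove it, take $\Psi>0$ on $\bar D$. If \eqref{comp} fails, then $z=v_1-v_2-\eta\Psi$ has a positive interior maximum for some $\eta>0$, while $\sup_\alpha(L^\alpha z-c^\alpha z)\ge\eta$ a.e. By Jensen's lemma \cite[Lemma A.3]{CIL}, outside any given null set there are points tending to the maximum point at which $z_x\to0$ and $z_{xx}\le o(1)I$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{counter}}

In this section symbols are local to each example, and $\pi$ is the usual constant.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $D$ be a smooth bounded convex domain in $\{(z,t):t>0\}$ whose boundary meets $\{t=0\}$ in $[-3,3]$, and let $\psi=t$ near the origin. Take $g_0$ supported in $(-2,2)$, with $|g_0|_{k,\omega}<\infty$ and $g_0^{(k)}(s)=\omega(|s|)\operatorname{sgn}s$ for $|s|<1$. Let $v$ be its Poisson integral. Since $v$ is smooth in $\bar D$ away from the support of $g_0$, its boundary values extend to a function $g$ with $|g|_{k,\omega}<\infty$.

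The derivative $\partial_z^kv$ is bounded, and $v_{tt}=-v_{zz}$. For $|z|\le t\le1$,
\[
\partial_t\partial_z^{k-1}v=\frac1\pi\int\frac{s-z}{(s-z)^2+t^2}\,g_0^{(k)}(s)\,ds=\frac2\pi\ell(t)+O(1).
\]
This settles the case $k=1$. For $k=2$, the functions $\pm v(z+\theta t,t)$ with $\theta=\pm1$ solve equations with constant coefficients in sheared domains. At $(0,t)$ their second derivatives along $\xi$ equal $\pm\frac4\pi(\xi^1+\theta\xi^2)\xi^2\ell(t)+O(|\xi|^2)$. Choose $\theta$ so that $|\xi^1+\theta\xi^2|\ge|\xi|$, and then choose the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Write $x=(X,Y)\in\R^5\times\R^5$, $s=X^1$, $t=Y^1$ and $r=|x|$. Let $D\subset\{s+t>0,\ r<1/2\}$ be smooth and convex, with $\psi=s+t$ near the origin. Put $\Pi_1=\{Y=0,\ s\ge0\}$ and $\Pi_2=\{X=0,\ t\ge0\}$. We first construct a supersolution that vanishes on $\Pi_1\cup\Pi_2$.

The function
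\[
w_0=-(st+s_-^2+t_-^2)\log(1/r)
\]
vanishes on $\{s+t=0\}$ and on $\Pi_1\cup\Pi_2$. In $D$ we have $s_-,t_-\le|Y|$. Since $\Delta_X\log r=3r^{-2}+2|Y|^2r^{-4}$, it follows that
\[
\Delta_Xw_0\le5st\,r^{-2}+N|Y|^2r^{-2}\quad\text{a.e.}
\]
Let $\varphi_1(X)$ and $\varphi_0(X)$ be smooth, homogeneous of degrees $1$ and $0$, and satisfy
\[
\Delta\varphi_1=-5s|X|^{-2},\qquad\Delta\varphi_0=-|X|^{-2}
\]
in a conical neighbourhood of $\{s\ge0\}\setminus\{0\}$. These are linear elliptic equations on a spherical cap slightly larger than a hemisphere. They are solvable because the cap can be chosen so that zero is not a Dirichlet eigenvalue of either.

For large $C$ we have $\Delta_X(w_0+t\varphi_1+C|Y|^2\varphi_0)\le0$ in a conical neighbourhood of $\Pi_1$. Multiply $t\varphi_1+C|Y|^2\varphi_0$ by a cutoff, homogeneous of degree $0$, which equals $1$ near $\Pi_1$ and is supported in that neighbourhood. Add the image of the product under $X\leftrightarrow Y$, and call the sum $w_1$. It is homogeneous of degree $2$ and smooth away from the origin. Since $\Delta_X(|X|^2|Y|^2r^{-2})\ge2|Y|^4r^{-4}$, for large $K$ the function
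\[
\bar v=w_0+w_1-K|X|^2|Y|^2r^{-2}
\]
satisfies $\Delta_X\bar v\le0$, and by symmetry $\Delta_Y\bar v\le0$, a.e.\ in $D$. It vanishes on $\Pi_1\cup\Pi_2$. As $w_0=0$ on $\partial D$ near the origin, $g=\bar v|_{\partial D}$ is of class $C^{1,1}$.

Let
\[
\sigma^1=\sqrt2\operatorname{diag}(I,|Y|^2I),\qquad b^1=0,\qquad c^1=40|Y|^2,\qquad f^1=-c^1\sup_D|\bar v|,
\]
so that $L^1=\Delta_X+|Y|^4\Delta_Y$. Define the second control symmetrically. Assumption \ref{A2} holds with $\rho,Q,M$ equal to zero. Also $\mu\ge1/2$, and we can take $\Psi=-|x|^2$. The subspaces $\{Y=0\}$ and $\{X=0\}$ meet the convex set $D$, so neither is tangent to $\partial D$. This gives Assumption \ref{A1}.

By Theorem \ref{main}(3) and \eqref{comp}, $v\in C^{1,1}_{loc}(D)$ and $v\le\bar v$. The constant policy $\alpha=i$ keeps the process in $\Pi_i$ and has zero payoff there. Hence $v=\bar v$, and so $v_x=\bar v_x$, on $(\Pi_1\cup\Pi_2)\cap D$. Take $\xi=(e_1,-e_1)$, $x'=(he_1,0)$ and $x''=(0,he_1)$. Then $x'-x''=h\xi$, we have $\psi=h$ on the segment $[x'',x']$, and
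\[
v_{(\xi)}(x')-v_{(\xi)}(x'')=2h\log(1/h)+O(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $D=\{x\in\R^2:1<|x|<R(\arg x)\}$, where $R>1$ is periodic and of class $C^{1,\beta}$ for all $\beta<1$, but not $C^{1,1}$. Take one control, with $\sigma=\sqrt2\,x/|x|$, $b=0$, $c=2$, $g=0$ and $f=\pm1$. Both assumptions hold, and we can take $\Psi=-|x|^2$. The process moves along rays, so $v=\pm\Phi(|x|,R(\arg x))$. Here $\Phi(\cdot,R)$ solves $\Phi''-2\Phi+1=0$ and vanishes at $1$ and $R$. The function $\Phi$ is smooth, and $\partial_R\Phi>0$ for $|x|>1$. If both values were locally semiconvex, they would be locally $C^{1,1}$, and so would $R$.
\end{proof}

For Theorem \ref{counter} we need a bounded solution of the heat equation whose time derivative just fails to be integrable. We use the classical Riesz products with imaginary coefficients \cite[Chapter V]{Zy}.

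\begin{lemma}\label{riesz}
There is a bounded solution $w(t,z)$ of $w_t=w_{zz}$ for $t>0$, which is $2\pi$-periodic with mean zero in $z$, such that
\begin{gather*}
|\partial_z^mw|\le\frac{N_m\,t^{-m/2}}{\log(2+1/t)}\quad(m\ge1),\\
\int_0^{2\pi}(w_t)_-\,dz\ge\frac1{Nt\log(2+1/t)}\quad(t\le1).
\end{gather*}
\end{lemma}

\begin{proof}
The products $\Pi_n=\prod_{j=1}^n(1+ij^{-1}\cos4^jz)$, with $\Pi_0=1$, are uniformly bounded. The function $h_j=\operatorname{Im}(\Pi_j-\Pi_{j-1})$ satisfies $|h_j|\le N/j$. Its frequencies lie between $\frac23 4^j$ and $\frac43 4^j$ in absolute value, and its coefficient of $\cos4^jz$ is $1/j$.

Let $P_t$ be the heat semigroup, and let $\chi$ be a cutoff equal to $1$ on $\{\frac23\le|\eta|\le\frac43\}$ and supported in $\{\frac12\le|\eta|\le2\}$. Then $\partial_z^mP_th_j$ is the convolution of $h_j$ with the kernel whose Fourier transform is $(i\eta)^me^{-t\eta^2}\chi(4^{-j}\eta)$. Estimating the $L^1$ norm of this kernel gives
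\[
|\partial_z^mP_th_j|\le N_m\,j^{-1}4^{jm}e^{-16^jt/8}.
\]
Put $w=\sum_jP_th_j=\lim_nP_t\operatorname{Im}\Pi_n$. This function is bounded, and summing over $j$ gives the upper bounds. Since $w_t$ has mean zero, testing it against $\cos4^jz$ gives
\[
2\int(w_t)_-\,dz=\int|w_t|\,dz\ge\pi j^{-1}16^je^{-16^jt}.
\]
Choose $j\ge1$ with $1<16^jt\le16$.
\end{proof}

Write $x=(s,y,z,q)\in\R^4$, $t=s+yq$, and $p=w_t(t,z)$. Consider the operators with constant coefficients
\[
L^0=-\partial_s+\partial_z^2,\qquad L^1=L^0+\partial_q^2,\qquad L^\pm=-\partial_s+(\partial_z\pm\partial_q)^2 .
\]
On functions $\Phi(t,y,z)$ they act by
\begin{equation}\label{act}
\begin{gathered}
L^0\Phi=-\Phi_t+\Phi_{zz},\qquad L^1\Phi=L^0\Phi+y^2\Phi_{tt},\\
L^\pm\Phi=L^0\Phi\pm2y\Phi_{tz}+y^2\Phi_{tt}.
\end{gathered}
\end{equation}
None of them contains $\partial_y$, so $y$ is constant along their trajectories. Hence Lemma \ref{verif} can be applied on each slice $y=\text{const}$.

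For a large constant $R$ let
\[
\psi=\smin(t,\ R-t-y^2-z^2-q^2),\qquad D=\{\psi>0\}.
\]
All four operators satisfy $L^\alpha\psi\le-1$. Since $\psi$ is concave in $(t,y,z,q)$, the set $D\subset\{t>0\}$ is a smooth bounded domain and $\psi_x\ne0$ on $\partial D$. A multiple of $\psi$ is the defining function in Theorem \ref{counter}. Let $x_y=(2,y,0,0)$.

\begin{lemma}\label{bump}
If $R$ is large enough, then for every $n$ there are a nonnegative $V\in C_0^\infty(D)$ and a constant $N_V$ such that $V(x_0)\ge n$ and
\[
L^\alpha V\ge-p_--N_V|y|\quad\text{in }D,\qquad\alpha\in\{0,1,+,-\}.
\]
\end{lemma}

\begin{proof}
For $t_1\in(0,1)$ let $\Lambda=\int_{t_1}^1\sup_z|p|\,dt$. By Lemma \ref{riesz}, $\Lambda\to\infty$ as $t_1\downarrow0$. The same lemma provides a smooth periodic function $\tilde p(t,z)$, supported in $t_1\le t\le1$, with $0\le\tilde p\le p_-$ and $\iint\tilde p\ge\Lambda/N$. Let $Z$ be the periodic solution of $Z_t-Z_{zz}=\tilde p$ that vanishes for $t\le t_1$. Then $0\le Z\le\Lambda$. The periodic heat kernel is bounded below for times in $[1,2]$, so $Z(2,0)\ge c_0\Lambda$, with $c_0>0$ independent of $t_1$ and $R$.

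Put $J=(4t+y^2+z^2+q^2)/(R-3)$, and fix $R$ so that $J(x_0)\le c_0/2$. Then $L^\alpha J\le0$, and $\{t>0,\ J\le1\}\subset D$. Let $\Theta$ be smooth and convex, vanish on $(-\infty,0]$, and satisfy $\Theta'\le1$ and $\Theta(a)\ge a-1$. The function $V=\Theta(Z-\Lambda J)$ on $D$ is supported in the compact set $\{t\ge t_1,\ J\le1\}$, and $V(x_0)\ge c_0\Lambda/2-1$. By convexity and \eqref{act},
\[
L^\alpha V\ge\Theta'\cdot L^\alpha Z\ge-\tilde p-N_V|y| .\qedhere
\]
\end{proof}

For $k=1,2$ let $U(t,z)$ be the periodic function of mean zero with $\partial_z^kU=w$. It solves the heat equation and is continuous up to $t=0$. We take $g=U|_{\partial D}$, and check that $g\in C^{k-1,1}(\partial D)$. The function $t$ is smooth and nonnegative on the closed manifold $\partial D$, so its tangential gradient is at most $N\sqrt t$. If $k=1$, then $|U_z|\le N$ and $|U_t|\le Nt^{-1/2}$. If $k=2$, then
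\[
|U_z|+|U_t|+|U_{zz}|\le N,\qquad|U_{tz}|\le Nt^{-1/2},\qquad|U_{tt}|\le N/t .
\]
By the chain rule, the functions $U(t+\ve,z)$ are bounded in $C^k(\partial D)$. So $g\in C^{k-1,1}(\partial D)$, and $g$ extends to $\R^4$ in the same class. Assumption \ref{A2} holds trivially when the coefficients are constant.

\begin{proof}[Proof of Theorem \ref{counter}(1)]
Take $k=1$, $A=\{+,-\}$ and $f^\alpha=0$. Then $U_{tz}=p$ and $|U_{tt}|\le Nt^{-3/2}$. On the slice $y=0$ we have $L^\pm U=0$, so $v=U$ there.

For $y>0$ let $\phi=y\sqrt t/(y+\sqrt t)$. Then
\[
0\le\phi\le y,\qquad\phi_t=\frac{y^2}{2\sqrt t\,(y+\sqrt t)^2},\qquad-\phi_{tt}\ge\frac{\phi_t}{2t},
\]
which gives $-L^\pm\phi\ge y^2t^{-3/2}/8$. Fix $C$ so that $Ct^{-3/2}/8\ge|U_{tt}|$. With $V$ from Lemma \ref{bump}, set
\[
\underline v=U-C\phi+yV-N_Vy^2t .
\]
Then $\underline v\le g$ on $\partial D$, and $\max_\pm L^\pm\underline v\ge2y|p|-yp_-\ge0$. By Lemma \ref{verif}, $v\ge\underline v$ for $y>0$. Hence
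\[
\liminf_{y\downarrow0}\frac{v(x_y)-v(x_0)}y\ge n-C .
\]
Since $n$ is arbitrary, $v$ is not Lipschitz near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2) and (3)]
Take $k=2$, so that $U_{tt}=p$. For part (2) let $A=\{0,1\}$ and
\[
f^0=-t^6p_-^2,\qquad f^1=-t^6p_+^2 .
\]
By Lemma \ref{riesz}, $t^3p$ has bounded derivatives up to order two, so $f^0,f^1\in C^{1,1}(\bar D)$. On the slice $y=0$ we have $\max_\alpha(L^\alpha U+f^\alpha)=0$, and therefore $v\ge U$ there. This remains true if another control is added.

We construct a supersolution. Let
\begin{gather*}
\phi(t,\eta)=(t+\eta)\log(t+\eta)-t\log t-\eta\log\eta,\qquad l(y)=1+\log(R/y^2),\\
\Phi=y^2t+\phi(t,y^2)/l(y).
\end{gather*}
For $t>0$ we can write $\phi(t,y^2)=y^2(l(y)+\Xi(t,y))$ with $\Xi$ smooth, and $y^2/l(y)$ is of class $C^2$. Thus $\Phi\ge0$ is continuous in $\bar D$ and of class $C^2$ where $t>0$, and $\Phi(x_y)/y^2\to3$ as $y\to0$. Since
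\[
\phi_t=\log(1+\eta/t)\ge\frac\eta{t+\eta},\qquad\phi_{tt}=-\frac\eta{t(t+\eta)},
\]
we have $-L^0\Phi\ge y^2$ and $-L^1\Phi\ge y^2+y^2/(tl)$. Moreover,
\[
y^2p_+-t^6p_+^2\le N\big(y^2+y^2/(tl)\big).
\]
Indeed, if $t^6\ge y^2$, the left side is at most $y^4/(4t^6)\le y^2$. If $t^6<y^2$, then $l\le N\log(2+1/t)$, and so $p_+\le N/(tl)$. Therefore, for a large $C$, the function $U'=U+C\Phi$ satisfies
\begin{equation}\label{super}
L^0U'+f^0\le-y^2-t^6p_-^2,\qquad L^1U'+f^1\le-y^2-y^2p_- .
\end{equation}

For part (3) we add a third control, with
\[
L^2=L^0+\vartheta^2\Delta,\qquad\sigma^2=\sqrt2\,(e_z,\vartheta I),\qquad f^2=-2 .
\]
Here $\vartheta=\vartheta(t)$ is smooth, positive for $t>0$, and so small that $\vartheta^2|\Delta U'|\le1$ and $\vartheta^2|\Delta\psi|\le1/2$ in $D$. Then $L^2\psi\le-1/2$ and $\mu\ge\vartheta^2>0$ in $D$. Assumption \ref{A2} holds with $\rho=0$, $Q=0$ and $M=N\vartheta^{-2}$.

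Take $V$ from Lemma \ref{bump}, supported in $\{t\ge t_1\}$, and set
\[
\varphi(y)=2\ve\big(\sqrt{y^2+\ve^2}-\ve\big),\qquad\bar v=U'-\varphi V .
\]
The function $\varphi$ is convex, $0\le\varphi\le y^2\wedge2\ve|y|$, $|\varphi'|\le2\ve$, and $\varphi/y^2\to1$ as $y\to0$. For $\alpha=0,1$ and small $\ve$ we have $-L^\alpha(\varphi V)\le\varphi p_-+y^2/2$. On the support of $V$, again for small $\ve$,
\[
\varphi p_-\le y^2p_-,\qquad\varphi p_-\le t^6p_-^2+\ve^2y^2t_1^{-6}\le t^6p_-^2+y^2/2 .
\]
By \eqref{super}, $L^\alpha\bar v+f^\alpha\le0$ in $D$ for $\alpha=0,1$. For the third control,
\[
L^2\bar v+f^2\le1-\vartheta^2\varphi''V+O(\ve)-2\le0 .
\]
Also $\bar v\ge g$ on $\partial D$. Lemma \ref{verif} gives $v\le\bar v$ in both problems. Since $v(x_0)\ge U(x_0)=U(x_y)$,
\[
\limsup_{y\to0}\frac{v(x_y)-v(x_0)}{y^2}\le3C-n .
\]
As $n$ is arbitrary, $\big(v(x_y)+v(x_{-y})-2v(x_0)\big)/y^2\to-\infty$. Hence $v$ is not semiconvex in any neighbourhood of $x_0$.
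\end{proof}

\begin{thebibliography}{99}

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DTW} J.~Dai, S.~Tang and B.~Wu, \emph{Interior gradient and Hessian estimates for the Dirichlet problem of semi-linear degenerate elliptic systems: a probabilistic approach}, arXiv:1807.11769.

\bibitem{ITW} N.~Ivochkina, N.~S.~Trudinger and X.-J.~Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations \textbf{29} (2004), 219--235.

\bibitem{K87} N.~V.~Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem{K89} N.~V.~Krylov, \emph{Smoothness of the value function for a controlled diffusion process in a domain}, Math. USSR-Izv. \textbf{34} (1990), 65--95.

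\bibitem{K04} N.~V.~Krylov, \emph{Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes}, Electron. J. Probab. \textbf{9} (2004), 615--633.

\bibitem{L} P.-L.~Lions, \emph{Optimal control of diffusion processes and Hamilton--Jacobi--Bellman equations. III. Regularity of the optimal cost function}, Coll\`ege de France Seminar, Vol.~V, Pitman, 1983, 95--205.

\bibitem{Sa} M.~V.~Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. \textbf{33} (1989), 597--612.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Z1} W.~Zhou, \emph{Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations}, arXiv:1112.5689.

\bibitem{Z2} W.~Zhou, \emph{A probabilistic approach to interior regularity of fully nonlinear degenerate elliptic equations in smooth domains}, arXiv:1112.5692.

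\bibitem{Z3} W.~Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, I: Bellman equations with constant coefficients}, arXiv:1302.7062.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric series}, Vol.~I, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
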